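\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathsf E}
\newcommand{\gr}{\operatorname{gr}}

\title{Sharp Higher-Order Uncertainty for Polynomial Phases and Mutually Unbiased Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a nontrivial complex linear combination of $r$ polynomial phases of degree at most $d$ on $\F_p$ has at most $d(r-1)$ zeros, and we classify the cases of equality. For $d=1$ this is Chebotar\"ev's theorem on roots of unity, or equivalently the additive uncertainty principle of Bir\'o and Tao. In higher degree it shows that any $\lceil p/d\rceil$ distinct phases are linearly independent, whereas Weil's bound gives about $\sqrt p/(d-1)$. The theorem extends to any number of variables and to a class of affine varieties: when $d(r-1)<p$, the zeros of the exponential sum lie on a hypersurface of degree at most $d(r-1)$. The proof reduces the sum modulo $p$ at a different scale for each degree. For quadratic phases the method gives an exact rank formula, which determines all support uncertainty relations for the standard mutually unbiased bases in odd prime dimension, for any number of bases and for pure and mixed states. Li's recent total-support bound $p^2-p+2$ is a special case.
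\end{abstract}

\section{Introduction}
\label{sec:introduction}

Chebotar\"ev proved that every minor of the Fourier matrix of prime order is nonzero \cite{SL}. Equivalently, a nontrivial combination of $r$ characters of $\F_p$ has at most $r-1$ zeros. This is the additive uncertainty principle of Bir\'o and Tao \cite{Tao,BiroLev}. Fiorentino and Weigert \cite{FW} asked for its counterpart for several mutually unbiased bases (MUBs), which means passing from linear to quadratic phases. Li \cite{Li} recently found the least total support in the complete standard set. We prove the analogue of Chebotar\"ev's theorem for phases of every degree. In degree two we also determine all lower bounds that the supports in the standard MUBs satisfy.

Let $p$ be prime and $\omega=e^{2\pi i/p}$. A \emph{phase of degree at most $d$} is a function $\omega^{P}$, where $P$ is a polynomial over $\F_p$ with $\deg P\le d$. We call phases \emph{distinct} when no two of the polynomials differ by a constant. Our main theorem reads as follows.

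\begin{theorem}[Higher-order uncertainty]
\label{thm:main}
Let $\omega^{P_1},\ldots,\omega^{P_r}$ be distinct phases of degree at most $d$ on $\F_p$, and let $c_1,\ldots,c_r\in\C$ be not all zero. Then
\begin{equation}
 f(x)=\sum_{i=1}^r c_i\,\omega^{P_i(x)}
 \label{eq:sum}
\end{equation}
has at most $d(r-1)$ zeros in $\F_p$. The bound is attained whenever $d\mid p-1$ and $d(r-1)<p$. The extremal sums are classified in Theorem~\ref{thm:rigidity}.
\end{theorem}

In particular, any $\lceil p/d\rceil$ distinct phases of degree at most $d$ are linearly independent. The only general bound of this kind that we know of comes from Weil's estimate \cite{Weil} and the coherence criterion \cite{DonohoElad}. It requires $(r-1)(d-1)<\sqrt p$. For $d=2$ the phases form the chirp frame used in compressed sensing \cite{AHSC,HS}. There, Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK} proved the stronger restricted isometry property up to order $p^{1/2+\varepsilon}$, for a specially chosen subfamily. Theorem~\ref{thm:main} concerns exact independence, and reaches the optimal order for the whole family.

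Now let $p$ be odd. The standard complete set of MUBs \cite{WF} consists of $\cB_\infty=\{e_x:x\in\F_p\}$ and the bases
\[
 \cB_a=\{\phi_{a,b}:b\in\F_p\},\qquad
 \phi_{a,b}(x)=p^{-1/2}\omega^{ax^2+bx}\qquad(a\in\F_p).
\]
For this system we can compute the least possible rank of a subset with any prescribed distribution over the bases.

\begin{theorem}[Exact MUB rank formula]
\label{thm:rank}
Let $p$ be an odd prime, and fix integers $0\le z_j\le p$ for $j\in\F_p\cup\{\infty\}$. Among all choices of $z_j$ vectors from each $\cB_j$, the least dimension of their joint span is
\begin{equation}
 \min\Bigl\{\frac{p+1}2,\ \sum_j\Bigl\lceil\frac{z_j}2\Bigr\rceil\Bigr\}
 +\min\Bigl\{\frac{p-1}2,\ \sum_j\Bigl\lfloor\frac{z_j}2\Bigr\rfloor\Bigr\}.
 \label{eq:rank}
\end{equation}
\end{theorem}

Thus a pure state with at least $z_j$ vanishing amplitudes in each $\cB_j$ exists if and only if
\[
 \sum_j\Bigl\lceil\frac{z_j}2\Bigr\rceil\le\frac{p-1}2
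 \qquad\text{or}\qquad
 \sum_j\Bigl\lfloor\frac{z_j}2\Bigr\rfloor\le\frac{p-3}2.
\]
It follows that the least total support of a pure state in any $m\ge2$ of the standard bases is
\[
 (m-1)(p-1)+2.
\]
For $m=2$ this is the Bir\'o--Tao bound, and for $m=p+1$ it is Li's value $p^2-p+2$. For $m=3$ it replaces the lower bound $3(p+1)/2$ of \cite{FW} by the exact value $2p$. Corollary~\ref{cor:region} treats states of every rank.

Theorem~\ref{thm:main} is the one-dimensional case of a statement that places the zeros of an exponential sum on an algebraic hypersurface.

\begin{theorem}[Algebraic zero theorem in affine space]
\label{thm:intro-zero}
Let $f$ be a nontrivial complex linear combination of $r$ distinct phases of degree at most $d$ on $\F_p^n$, where $d(r-1)<p$. Then some nonzero $G\in\F_p[x_1,\ldots,x_n]$ with $\deg G\le d(r-1)$ vanishes at every zero of $f$.
\end{theorem}

The full version, Theorem~\ref{thm:zero}, has a finer degree bound. It also holds on hypersurfaces with irreducible leading form, such as spheres, and on curves with one place at infinity.

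The proof uses a valuation above $p$ and the element $\pi=\omega-1$. The difficulty is that a sum \eqref{eq:sum} can be far more divisible by $\pi$ than its coefficients are. We handle this cancellation one degree at a time. In the rescaled variable $y=\pi^{1/d}x$, a phase $\omega^{ax^d+\cdots}$ reduces to a truncation of $e^{ay^d}$, and its lower coefficients disappear. By induction on $d$, the terms sharing a leading coefficient $a$ reduce together to $R_a(y)e^{ay^d}$, with a bound on the degree of the polynomial $R_a$. Hermite interpolation then limits the cancellation between different values of $a$. The result is a bound on the order of vanishing at this scale, which becomes a bound on the degree at the next.

Several ingredients have earlier sources. Reduction modulo $\pi$ underlies the classical proofs of Chebotar\"ev's theorem \cite{SL,Frenkel,Tao}. Our starting point was Li's use of truncated exponentials for sums over the finite parabola \cite{Li}. His extremizers are odd under a reflection, which suggests the parity splitting in \eqref{eq:rank}. Representing additive characters by $p$-adic exponentials goes back to Dwork \cite{Dwork}, and our comparison of scales is the convexity of the Newton polygon. A real analogue of the case $d=2$ is the bound $2(r-1)$ of Kalai, Moitra and Valiant for the zeros of a combination of $r$ Gaussians with distinct variances \cite{KMV}, proved with the heat equation. Other extensions of the additive uncertainty principle change the group or impose a symmetry, but keep the phases linear \cite{Meshulam,BiroLev,GKK}.

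Higher-order uncertainty is also studied for $p=2$ and $n\to\infty$. There one asks how many quadratic phases are needed to represent a point mass \cite{Filmus,SinhaLovitz}, or how many stabilizer states are needed to represent a product of magic states \cite{LiuZhou}. Our results concern sums with at most $p$ terms and do not address that regime.

\paragraph{Organization.}
Section~\ref{sec:setup} introduces the algebraic setting. The zero theorem is proved in Section~\ref{sec:zero}, and Section~\ref{sec:consequences} deduces Theorem~\ref{thm:main} and its applications. Section~\ref{sec:mub} proves the rank formula. Section~\ref{sec:rigidity} treats equality in Theorem~\ref{thm:main}, and Section~\ref{sec:classification} classifies and counts the smallest dependent sets of MUB vectors.

\section{Preliminaries}
\label{sec:setup}

By a \emph{degree domain} we mean a finitely generated commutative $\F_p$-algebra $A$ without zero divisors, together with a function $\deg:A\setminus\{0\}\to\Z_{\ge0}$ such that
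\[
 \deg(PQ)=\deg P+\deg Q,\qquad
 \deg(P+Q)\le\max\{\deg P,\deg Q\},
\]
and such that the elements of degree zero are exactly those of $\F_p^\times$. We put $\deg0=-\infty$ and
\[
 A_j=\{P\in A:\deg P\le j\},\qquad
 \gr_jA=A_j/A_{j-1},\qquad
 \gr A=\bigoplus_{j\ge0}\gr_jA.
\]
The class of $P\in A_j$ in $\gr_jA$ is written $[P]_j$. Since the degree is additive, $\gr A$ is an integral domain.

Let $X(A)$ be the finite set of algebra homomorphisms $A\to\F_p$, that is, the set of rational points. Each $P\in A$ defines a function $X(A)\to\F_p$, and hence a phase $\omega^P:X(A)\to\C$.

\begin{example}[Degree domains]
\label{ex:domains}
We use the following three cases.
\begin{enumerate}
\item $A=\F_p[x_1,\ldots,x_n]$ with the total degree. Here $X(A)=\F_p^n$.
\item $A=\F_p[x_1,\ldots,x_n]/(F)$, where the top homogeneous part $F_{\rm top}$ of $F$ is irreducible over $\F_p$. The degree of an element is the least degree of a representative. It is additive because $\gr A=\F_p[x_1,\ldots,x_n]/(F_{\rm top})$ is a domain. Here $X(A)$ is the zero set of $F$ in $\F_p^n$.
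\item $A$ is the ring of functions on a smooth, projective, geometrically irreducible curve over $\F_p$ that are regular outside one closed point. The degree is the pole order at that point.
\end{enumerate}
\end{example}

A \emph{phase family} is a finite nonempty set $\cP\subset A$ whose members are distinct modulo constants. For $j\ge1$, let $\ell_j(\cP)$ be the number of classes of $\cP$ modulo $A_{j-1}$, and define
\begin{equation}
 D(\cP)=\sum_{j\ge1}\bigl(\ell_j(\cP)-1\bigr).
 \label{eq:D}
\end{equation}
The sum is finite, and it does not increase when $\cP$ is replaced by a subfamily.

\begin{lemma}[Recursion for $D$]
\label{lem:D}
Let $d\ge1$, and let $\cP\subset A_d$ be a phase family with $r$ members.
\begin{enumerate}
\item $D(\cP)\le d(r-1)$, with equality exactly when the members of $\cP$ are distinct modulo $A_{d-1}$.
\item Write the classes of $\cP$ modulo $A_{d-1}$ as $S_i+\cP_i$ for $1\le i\le\ell$, where $S_i\in A_d$ and $\cP_i\subset A_{d-1}$. Then
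\[
 D(\cP)=\sum_{i=1}^{\ell}D(\cP_i)+d(\ell-1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r=\ell_1(\cP)\ge\cdots\ge\ell_d(\cP)$, and $\ell_j(\cP)=1$ for $j>d$. This gives (1). For $1\le j\le d$ we have $\ell_j(\cP)=\sum_i\ell_j(\cP_i)$, and so
\[
 \ell_j(\cP)-1=\sum_{i=1}^\ell\bigl(\ell_j(\cP_i)-1\bigr)+(\ell-1).
\]
Summing over $1\le j\le d$ gives (2).
\end{proof}

Fix a valuation $v:\C\to\mathbb R\cup\{\infty\}$ that extends the $p$-adic valuation of $\Q$, scaled so that $v(p)=p-1$. One exists because a real-valued valuation extends to every extension field. Let $\cO=\{c:v(c)\ge0\}$, let $\kappa\supset\F_p$ be the residue field, and write $\bar c\in\kappa$ for the residue of $c\in\cO$. The factors in $\prod_{j=1}^{p-1}(1-\omega^j)=p$ are associates in $\Z[\omega]\subset\cO$. Therefore
\[
 v(\pi)=1,\qquad\text{where }\pi=\omega-1.
\]
Finally, we write
\[
 \E(u)=\sum_{j=0}^{p-1}\frac{u^j}{j!}\in\F_p[u]
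\]
for the truncated exponential.

\section{Algebraic zero theorem}
\label{sec:zero}

In this section $A$ is a fixed degree domain and $\cG=\kappa\otimes_{\F_p}\gr A$.

\paragraph{Proof architecture.}
We first bound the order of vanishing of a sum $\sum_iR_i\E(Q_i)$ in the graded ring $\cG$. We then construct, for each $d$, a multiplicative symbol map from complex functions to a truncation of $\cG$, which sends $\omega^P$ to $\E([P]_d)$. An induction on $d$ combines the two and shows that a short sum of phases has a nonzero symbol. The zero theorem follows by applying this on the zero set itself.

\subsection{Algebraic preliminaries}

\begin{lemma}[Confluent Vandermonde basis]
\label{lem:hermite}
Let $L$ be a field of characteristic $p$, and let $a_1,\ldots,a_\ell\in L$ be distinct. Let $m_i\ge0$ be integers with $m=\sum_im_i\le p$. Then the elements
\[
 u^j\E(a_iu)\qquad(1\le i\le\ell,\ 0\le j<m_i)
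\]
form a basis of $L[u]/(u^m)$.
\end{lemma}

\begin{proof}
Pair $g=\sum_tg_tu^t\in L[u]/(u^m)$ with a polynomial $h=\sum_{t<m}h_tu^t$ by
\[
 (g,h)=\sum_{t<m}t!\,g_th_t.
\]
The pairing is perfect because $m\le p$. For $j<m$,
\[
 \bigl(u^j\E(au),h\bigr)=\sum_{t=j}^{m-1}\frac{t!}{(t-j)!}\,a^{t-j}h_t=h^{(j)}(a).
\]
Suppose that $h$ is orthogonal to all the listed elements. Only derivatives of order less than $p$ occur, so $h$ vanishes to order at least $m_i$ at each $a_i$. Since $\deg h<m$, we get $h=0$. The $m$ listed elements therefore span the space.
\end{proof}

\begin{lemma}[Order of vanishing]
\label{lem:order}
Let $d\ge1$, and let $Q_1,\ldots,Q_\ell\in\gr_dA$ be distinct. Let $R_1,\ldots,R_\ell\in\cG$ be not all zero, and suppose that $R_i$ has no component of degree greater than the integer $\delta_i\ge0$. If
\[
 M:=\sum_{i=1}^\ell\delta_i+d(\ell-1)<p,
\]
then $\sum_iR_i\E(Q_i)$ has a nonzero homogeneous component of degree at most $M$.
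\end{lemma}

\begin{proof}
Choose an $\F_p$-linear map $\lambda:\kappa\to\F_p$ such that $\lambda\otimes1$ does not annihilate all the $R_i$. The map $\lambda\otimes1$ is $\gr A$-linear and respects the grading. We may therefore assume that $R_i\in\gr A$.

Let $L$ be the fraction field of $\gr A$. Multiplying each component of degree $j$ by $t^j$ defines a ring homomorphism $\gr A\to L[t]$. It sends $\E(Q_i)$ to $\E(Q_it^d)$. Write the image of $R_i$ as
\[
 \sum_{\rho=0}^{d-1}t^\rho R_{i,\rho}(t^d),\qquad R_{i,\rho}\in L[u].
\]
Fix $\rho$ such that $I=\{i:R_{i,\rho}\ne0\}$ is nonempty. For $i\in I$ put $m_i=\deg_uR_{i,\rho}+1$, and let $m=\sum_{i\in I}m_i$. Adding the inequalities $\rho+d(m_i-1)\le\delta_i$ over $i\in I$ gives
\[
 \rho+d(m-1)\le\sum_{i\in I}\delta_i+d(|I|-1)\le M.
\]
In particular $m\le p$. The $Q_i$ are distinct elements of $L$, so by Lemma~\ref{lem:hermite} the polynomial
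\[
 \sum_{i\in I}R_{i,\rho}(u)\E(Q_iu)
\]
has a nonzero coefficient at some $u^j$ with $j\le m-1$. This coefficient is the component of $\sum_iR_i\E(Q_i)$ in degree $\rho+dj\le M$.
\end{proof}

\subsection{Cyclotomic symbols}
\label{sec:symbols}

Fix a set $\Omega\subset X(A)$ and an integer $N$ such that
\begin{equation}
 0\le N\le p-1
 \quad\text{and the evaluation map }A_N\to\F_p^\Omega\text{ is injective.}
 \label{eq:injective}
\end{equation}
Choose a basis $(B_\alpha)$ of $A_N$, containing $B_0=1$, whose members of degree at most $j$ span $A_j$ for every $j\le N$. Give the index $\alpha$ the \emph{weight} $|\alpha|=\deg B_\alpha$. Extend the images of the $B_\alpha$ to a basis of $\F_p^\Omega$, and give each new index the weight $N+1$. Lift all these basis functions to functions $b_\alpha:\Omega\to\Z$, with $b_0=1$.

The determinant of the matrix $(b_\alpha(x))$ is prime to $p$. Hence the $b_\alpha$ form a basis of $\cO^\Omega$ over $\cO$, and of $\C^\Omega$ over $\C$. For $f=\sum_\alpha f_\alpha b_\alpha$ and $s\ge0$, put
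\[
 w_s(f)=\min_\alpha\bigl(v(f_\alpha)-s|\alpha|\bigr).
\]
For $f\ne0$, an index attaining this minimum is called \emph{$s$-dominant}. Multiplying $f$ by a nonzero scalar does not change its dominant indices.

\begin{lemma}[Comparison of scales]
\label{lem:scales}
Let $f\ne0$ and $0\le s<s'$. If $\alpha$ is $s$-dominant and $\beta$ is $s'$-dominant, then $|\alpha|\le|\beta|$.
\end{lemma}

\begin{proof}
Add the inequalities
\[
 v(f_\alpha)-s|\alpha|\le v(f_\beta)-s|\beta|,
 \qquad
 v(f_\beta)-s'|\beta|\le v(f_\alpha)-s'|\alpha|.
\]
The result is $(s'-s)(|\alpha|-|\beta|)\le0$.
\end{proof}

For $d\ge1$, choose $\tau\in\C$ with $\tau^d=\pi$, and let
\[
 \cL_d=\{f\in\C^\Omega:w_{1/d}(f)\ge0\}=\bigoplus_\alpha\cO\,\tau^{|\alpha|}b_\alpha.
\]
Let $\cG^{(N)}$ be the quotient of $\cG$ by all components of degree greater than $N$. The classes $[B_\alpha]_{|\alpha|}$ with $|\alpha|\le N$ form a $\kappa$-basis of $\cG^{(N)}$. Define the \emph{symbol map}
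\[
 \sigma_d:\cL_d\to\cG^{(N)},\qquad
 \sum_\alpha u_\alpha\tau^{|\alpha|}b_\alpha\longmapsto
 \sum_{|\alpha|\le N}\bar u_\alpha\,[B_\alpha]_{|\alpha|}.
\]
If $w_{1/d}(f)>0$, then $\sigma_d(f)=0$. If $w_{1/d}(f)=0$, the indices that occur in $\sigma_d(f)$ are exactly the $(1/d)$-dominant indices of weight at most $N$.

\begin{lemma}[Symbol calculus]
\label{lem:symbol}
The symbol map has the following properties.
\begin{enumerate}
\item $\tau^{N+1}\cO^\Omega\subset\cL_d$, and $\sigma_d$ vanishes on this set.
\item Let $j\ge1$ and $H\in A_j$, and let $h:\Omega\to\Z$ reduce to $H|_\Omega$ modulo $p$. Then $\tau^jh\in\cL_d$ and $\sigma_d(\tau^jh)=[H]_j$.
\item $\cL_d$ is closed under pointwise multiplication, and $\sigma_d$ is a ring homomorphism.
\item If $P\in A_d$, then $\omega^P\in\cL_d$ and $\sigma_d(\omega^P)=\E([P]_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds because the $b_\alpha$ form an $\cO$-basis of $\cO^\Omega$, all weights are at most $N+1$, and $v(\tau)>0$.

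For $j>N$, assertion (2) follows from (1), since $[H]_j$ is zero in $\cG^{(N)}$. For $1\le j\le N$, write $H=\sum_{|\alpha|\le j}\bar n_\alpha B_\alpha$ with $n_\alpha\in\Z$. Then
\[
 h=\sum_{|\alpha|\le j}n_\alpha b_\alpha+ph'
\]
for an integer-valued function $h'$. We have
\[
 v(p\tau^j)\ge N+\frac1d\ge\frac{N+1}d,
\]
so $p\tau^jh'$ lies in $\cL_d$ and has symbol zero by (1). The terms $n_\alpha\tau^jb_\alpha$ with $|\alpha|<j$ also have symbol zero. Those with $|\alpha|=j$ together contribute $[H]_j$.

For (3), it suffices to consider the product of two generators $\tau^{|\alpha|}b_\alpha$ and $\tau^{|\beta|}b_\beta$. If both weights are zero, both generators equal $1$. If one weight is $N+1$, then that generator and the product both have symbol zero by (1). In the remaining case, apply (2) with $j=|\alpha|+|\beta|$, $H=B_\alpha B_\beta$ and $h=b_\alpha b_\beta$.

For (4), let $h:\Omega\to\{0,\ldots,p-1\}$ be the lift of $P|_\Omega$. The binomial theorem gives the exact identity
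\[
 \omega^P=(1+\pi)^h=\sum_{j=0}^{p-1}\frac1{j!}\prod_{t=0}^{j-1}(\pi h-\pi t).
\]
By (2), the function $\pi h=\tau^dh$ has symbol $[P]_d$. The constants $\pi t$ have symbol zero. The claim now follows from (3).
\end{proof}

\subsection{The zero bound}

\begin{lemma}[Dominant weights of a phase sum]
\label{lem:dominant}
Assume \eqref{eq:injective}. Let $d\ge0$, and let $\cP\subset A_d$ be a phase family with $D(\cP)\le N$. Consider the function
\[
 f=\sum_{P\in\cP}c_P\,\omega^P\in\C^\Omega,
\]
where the $c_P$ are not all zero. Then $f\ne0$. Moreover, for every $s\ge0$ with $sd<1$, each $s$-dominant index of $f$ has weight at most $D(\cP)$.
\end{lemma}

\begin{proof}
Passing to a subfamily, we may assume that every $c_P$ is nonzero. We argue by induction on $d$. If $d=0$, then $\cP$ consists of one constant and $f$ is a nonzero multiple of $b_0$, so the assertion holds.

Let $d\ge1$. With the notation of Lemma~\ref{lem:D}(2), write
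\[
 f=\sum_{i=1}^\ell\omega^{S_i}g_i,
 \qquad
 g_i=\sum_{P\in\cP_i}c_{S_i+P}\,\omega^P.
\]
The induction hypothesis applies to $g_i$ with $s=1/d$, because $(d-1)/d<1$. Thus $g_i\ne0$, and all its $(1/d)$-dominant indices have weight at most $D(\cP_i)\le N$.

Each $w_{1/d}(g_i)$ is the valuation of a nonzero complex number. We can therefore multiply $f$ by a scalar so that $\min_iw_{1/d}(g_i)=0$. The symbols $R_i=\sigma_d(g_i)$ are then defined and not all zero, and $R_i$ has no component of degree greater than $D(\cP_i)$. By Lemma~\ref{lem:symbol}, $f\in\cL_d$ and
\[
 \sigma_d(f)=\sum_{i=1}^\ell R_i\,\E([S_i]_d)\qquad\text{in }\cG^{(N)}.
\]
The classes $[S_i]_d$ are distinct, and
\[
 \sum_{i=1}^\ell D(\cP_i)+d(\ell-1)=D(\cP)\le N<p.
\]
Lemma~\ref{lem:order} shows that $\sigma_d(f)$ has a nonzero component of degree at most $D(\cP)$. Hence $f\ne0$, and $f$ has a $(1/d)$-dominant index of weight at most $D(\cP)$. By Lemma~\ref{lem:scales}, the same bound holds for every $s$-dominant index when $s<1/d$.
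\end{proof}

\begin{theorem}[Algebraic zero theorem]
\label{thm:zero}
Let $A$ be a degree domain, and let $\cP\subset A$ be a phase family with $D(\cP)<p$. Let $f=\sum_{P\in\cP}c_P\omega^P$, where the $c_P\in\C$ are not all zero. Then there is a nonzero $G\in A$ with
\[
 \deg G\le D(\cP)
\]
that vanishes at every zero of $f$ in $X(A)$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the zero set of $f$ and put $N=D(\cP)$. If no such $G$ exists, then \eqref{eq:injective} holds. Lemma~\ref{lem:dominant} then says that $f$ is not identically zero on $\Omega$, a contradiction.
\end{proof}

Theorem~\ref{thm:intro-zero} follows from Example~\ref{ex:domains}(1) and Lemma~\ref{lem:D}(1).

\section{Sharp higher-order uncertainty}
\label{sec:consequences}

Write $Z(f)$ for the zero set of $f$. For $A=\F_p[x]$, every nontrivial combination of the phases in a family $\cP$ satisfies
\begin{equation}
 |Z(f)|\le D(\cP).
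 \label{eq:one-variable}
\end{equation}
This is trivial if $D(\cP)\ge p$. Otherwise it follows from Theorem~\ref{thm:zero} by counting the roots of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from \eqref{eq:one-variable} and Lemma~\ref{lem:D}(1). Suppose that $d\mid p-1$ and $d(r-1)<p$. There are $(p-1)/d\ge r-1$ nonzero $d$-th powers in $\F_p$. Choose a set $T$ of $r-1$ of them, and put
\[
 f(x)=\prod_{t\in T}\bigl(\omega^{x^d}-\omega^t\bigr).
\]
This is a combination of the $r$ phases $\omega^{jx^d}$ with $0\le j<r$. It vanishes exactly at the $d(r-1)$ points with $x^d\in T$.
\end{proof}

The \emph{spark} of a system of vectors is the least size of a linearly dependent subsystem.

\begin{corollary}[Higher-order Chebotar\"ev theorem]
\label{cor:spark}
Let $d\ge1$, let $\cP\subset\F_p[x]$ be a phase family of degree at most $d$, and let $Y\subset\F_p$. Then
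\[
 \operatorname{rank}\bigl(\omega^{P(x)}\bigr)_{x\in Y,\,P\in\cP}
 \ge\min\bigl\{|\cP|,\lceil|Y|/d\rceil\bigr\}.
\]
For $2\le d<p$, the $p^d$ vectors $(\omega^{a_1x+\cdots+a_dx^d})_{x\in\F_p}$ have spark at least $\lceil p/d\rceil+1$, with equality if $d\mid p-1$.
\end{corollary}

\begin{proof}
If $1\le r\le\lceil|Y|/d\rceil$, then $d(r-1)<|Y|$. By Theorem~\ref{thm:main}, any $r$ columns are independent. If $d\mid p-1$, then $x^d$ takes $(p-1)/d+1=\lceil p/d\rceil<p$ values. Any $\lceil p/d\rceil+1$ of the phases $\omega^{ax^d}$ are therefore dependent.
\end{proof}

For $g:\F_p^n\to\C$, put $\widehat g(x)=\sum_ag(a)\omega^{a\cdot x}$.

\begin{corollary}[Sparse Fourier sums on varieties]
\label{cor:varieties}
Let $n\ge2$, and let $g:\F_p^n\to\C$ be nonzero at exactly $r\ge1$ points.
\begin{enumerate}
\item $\widehat g$ has at most $n(r-1)$ zeros on the moment curve $\{(x,x^2,\ldots,x^n):x\in\F_p\}$. Among functions supported on at most $r$ points, $g$ is determined by the values of $\widehat g$ at any $n(2r-1)+1$ points of this curve.
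\item Let $F\in\F_p[x_1,\ldots,x_n]$ have degree $e\ge2$ and a top homogeneous part that is irreducible over $\F_p$. Then $\widehat g$ has at most $e(r-1)p^{n-2}$ zeros on $\{F=0\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{thm:main} with $d=n$, applied to $g$ and to the difference of two candidates.

For (2), we use B\'ezout's inequality and the fact that an affine variety of dimension $m$ and degree $\delta$ has at most $\delta p^m$ points over $\F_p$ \cite[Section~2]{CM}. If $r>p$, the claim follows from $|\{F=0\}|\le ep^{n-1}$. Let $r\le p$, and let $A$ be as in Example~\ref{ex:domains}(2). Distinct linear forms remain distinct modulo constants in $A$, because $e\ge2$. Theorem~\ref{thm:zero} gives a polynomial $G$ of degree at most $r-1$, not divisible by $F$, which vanishes at the zeros in question. Since $F$ is irreducible over $\F_p$, the polynomials $F$ and $G$ are coprime, also over $\overline\F_p$. Thus $\{F=G=0\}$ is empty or has dimension $n-2$ and degree at most $e(r-1)$.
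\end{proof}

Part (2) applies to every sphere $x_1^2+\cdots+x_n^2=t$ when $n\ge3$ and $p$ is odd. In the same way, Example~\ref{ex:domains}(3) treats phases on a curve whose poles lie at one closed point of degree $e$ and have order at most $d$. If $d(r-1)<p$, a nontrivial sum of $r$ distinct phases of this kind has at most $ed(r-1)$ zeros.

The finer invariant $D(\cP)$ is useful when the phases have different degrees. The \emph{stabilizer rank} of a vector in $\C^p$ is the least number of standard MUB vectors whose span contains it.

\begin{corollary}[Agreement with a phase of higher degree]
\label{cor:agreement}
Let $P\in\F_p[x]$ have degree $e>d\ge1$. A combination of $r\ge1$ phases of degree at most $d$ agrees with $\omega^P$ at no more than $d(r-1)+e$ points. For $p\ge5$, the cubic phase state $(\omega^{x^3})_{x\in\F_p}$ has stabilizer rank at least $(p-1)/2$.
\end{corollary}

\begin{proof}
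The family formed by $P$ and the other phases has $\ell_j\le r+1$ for $j\le d$, and $\ell_j=2$ for $d<j\le e$. Hence $D\le dr+(e-d)$, and \eqref{eq:one-variable} gives the first claim. Suppose that $\omega^{x^3}$ is a combination of $r$ phases of degree at most two and $u$ vectors of $\cB_\infty$. If $r=0$, then $u=p$. Otherwise $p-u\le2r+1$, and so $r+u\ge(p-1)/2$.
\end{proof}

\section{Exact MUB uncertainty relations}
\label{sec:mub}

In this section $p$ is odd. We use the symbol map of Section~\ref{sec:symbols} with
\[
 A=\F_p[x],\qquad\Omega=\{0,\ldots,p-1\},\qquad N=p-1,\qquad b_j=x^j,\qquad d=2.
\]
Then $\cG^{(N)}=\kappa[y]/(y^p)$, where $y=\sigma_2(\tau x)$. For a subspace $V\subset\C^p$, put $\overline V=\sigma_2(V\cap\cL_2)$.

\begin{lemma}[Symbols preserve dimension]
\label{lem:dimension}
Every subspace $V\subset\C^p$ satisfies $\dim_\kappa\overline V=\dim_\C V$.
\end{lemma}

\begin{proof}
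Write a basis of $V$ as the rows of a matrix, using the coordinates given by the functions $\tau^jx^j$. Choose a maximal minor of least valuation, and change the basis of $V$ so that the corresponding submatrix is the identity. By Cramer's rule all entries now lie in $\cO$. The identity submatrix shows that the rows generate $V\cap\cL_2$ over $\cO$ and that their reductions are independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $V_j$ be the span of the $z_j$ vectors chosen from $\cB_j$, and let $V=\sum_jV_j$. By Lemma~\ref{lem:dimension},
\[
 \dim V=\dim\overline V\ge\dim\sum_j\overline{V_j}.
\]

For $a\in\F_p$ we have $V_a=\omega^{ax^2}W$, where $W$ is spanned by $z_a$ linear phases. Apply Lemma~\ref{lem:dominant} to the elements of $W$, with $d=1$ and $s=1/2$. It shows that $\overline W$ consists of polynomials of degree less than $z_a$. By Lemma~\ref{lem:dimension}, it contains all of them. Lemma~\ref{lem:symbol} now gives
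\begin{equation}
 y^i\,\E(ay^2)\in\overline{V_a}\qquad(0\le i<z_a).
 \label{eq:finite-symbols}
\end{equation}
Next let $V_\infty$ be spanned by the $e_t$ with $t\in S$. It contains the functions $(\tau x)^i\prod_{t\notin S}(\tau x-\tau t)$ for all $i\ge0$. Therefore
\begin{equation}
 y^i\in\overline{V_\infty}\qquad(p-z_\infty\le i<p).
 \label{eq:infinite-symbols}
\end{equation}

Each element in \eqref{eq:finite-symbols} and \eqref{eq:infinite-symbols} is even or odd in $y$. Put $u=y^2$. The even part of $\kappa[y]/(y^p)$ is $\kappa[u]/(u^M)$ with $M=(p+1)/2$. After removing a factor $y$, the odd part is $\kappa[u]/(u^M)$ with $M=(p-1)/2$. In either part, our elements are
\[
 u^i\E(au)\quad(a\in\F_p,\ 0\le i<m_a),
 \qquad
 u^i\quad(M-m_\infty\le i<M).
\]
Here $m_j=\lceil z_j/2\rceil$ in the even part and $m_j=\lfloor z_j/2\rfloor$ in the odd part.

The quotient by the second list is $\kappa[u]/(u^{M-m_\infty})$. If $\sum_{a\in\F_p}m_a\le M-m_\infty$, the first list is independent in this quotient by Lemma~\ref{lem:hermite}. Otherwise it spans the quotient, by the same lemma with smaller multiplicities. The two lists together therefore span a space of dimension $\min\{M,\sum_jm_j\}$. Adding the two parities shows that $\dim V$ is at least \eqref{eq:rank}.

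For equality, consider the reflection $f(x)\mapsto f(-x)$. It sends $\phi_{a,b}$ to $\phi_{a,-b}$ and $e_t$ to $e_{-t}$. In each basis, choose a set of $z_j$ labels that is invariant under negation. Then $V_j$ is the sum of a space of even functions of dimension $\lceil z_j/2\rceil$ and a space of odd functions of dimension $\lfloor z_j/2\rfloor$. The spaces of all even and all odd functions have dimensions $(p+1)/2$ and $(p-1)/2$. Hence $\dim V$ is at most \eqref{eq:rank} for this choice.
\end{proof}

For a density operator $\varrho$ on $\C^p$, let $s_j(\varrho)$ be the number of $\phi\in\cB_j$ with $\langle\phi,\varrho\phi\rangle\ne0$. Write $x_+=\max\{x,0\}$.

\begin{corollary}[All support uncertainty relations]
\label{cor:region}
Let $1\le t\le p$, and fix integers $0\le z_j\le p$. There is a density operator $\varrho$ of rank $t$ with $s_j(\varrho)\le p-z_j$ for all $j$ if and only if
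\begin{equation}
 t\le\Bigl(\frac{p+1}2-\sum_j\Bigl\lceil\frac{z_j}2\Bigr\rceil\Bigr)_+
 +\Bigl(\frac{p-1}2-\sum_j\Bigl\lfloor\frac{z_j}2\Bigr\rfloor\Bigr)_+.
 \label{eq:region}
\end{equation}
For every set $J$ of $m\ge1$ standard bases,
\[
 \min_{\operatorname{rank}\varrho=t}\ \sum_{j\in J}s_j(\varrho)=
 \begin{cases}
 (m-1)p+t-(m-1-t)_+,&t\le(p-1)/2,\\
 (m-1)p+t,&t\ge(p+1)/2.
 \end{cases}
\]
\end{corollary}

\begin{proof}
An outcome $\phi$ has probability zero exactly when $\phi\in\ker\varrho$. The required state therefore exists if and only if some choice of $z_j$ vectors from each $\cB_j$ spans a space of dimension at most $p-t$. By Theorem~\ref{thm:rank}, this is condition \eqref{eq:region}.

For the second claim, we maximize $z=\sum_{j\in J}z_j$ subject to \eqref{eq:region}, with $z_j=0$ outside $J$. If both terms on the right of \eqref{eq:region} are positive, then $z\le p-t$. If only the first is positive, then $z\le p+1-2t\le p-t$. If only the second is positive, then $t\le(p-1)/2$ and
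\[
 z\le2\sum_{j\in J}\Bigl\lfloor\frac{z_j}2\Bigr\rfloor+m\le p-1-2t+m.
\]
The value $p-t$ is attained by taking one $z_j$ equal to $p-t$ and the others zero. For $t\le(p-1)/2$, the value $p-1-2t+m$ is attained by taking one $z_j$ equal to $p-2t$ and the other $m-1$ equal to one. Subtracting the maximum from $mp$ gives the formula.
\end{proof}

\section{Rigidity of equality}
\label{sec:rigidity}

We return to one variable and arbitrary degree. The next lemma shows that a sum with nearly the maximal number of zeros has all its polynomials on one affine line.

\begin{lemma}[Collinearity]
\label{lem:collinear}
Let $r\ge2$ and $d\ge1$. Let $P_1,\ldots,P_r\in\F_p[x]$ have degree at most $d$ and pairwise distinct coefficients of $x^d$. Suppose that a sum \eqref{eq:sum}, with coefficients not all zero, has more than $d(r-2)$ zeros. Then there are a monic $Q\in\F_p[x]$ of degree $d$ and distinct $a_1,\ldots,a_r\in\F_p$ such that each $P_i-P_1-a_iQ$ is constant.
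\end{lemma}

\begin{proof}
Divide $f$ by $\omega^{P_1}$ and absorb constant terms into the $c_i$. We may then assume that $P_1=0$, that $P_i(0)=0$, and that $\min_iv(c_i)=0$. Let $a_i$ be the coefficient of $x^d$ in $P_i$, and put
\[
 Q=P_2/a_2,\qquad R_i=P_i-a_iQ.
\]
Then $R_1=R_2=0$, $R_i(0)=0$ and $\deg R_i<d$. Suppose that some $R_i$ is nonzero, so that $r\ge3$. Let $e=\max_i\deg R_i$, which satisfies $1\le e<d$. Let $\beta_i$ be the coefficient of $x^e$ in $R_i$.

Lift the $a_i$ and the coefficients of $Q$ and $R_i$ to $\{0,\ldots,p-1\}$, keeping the same notation. The hypothesis implies $r-2<p$, so
\[
 K(u)=\sum_{j=0}^{r-2}\binom uj\pi^j
\]
belongs to $\cO[u]$. It satisfies $K(m)\equiv\omega^m\pmod{\pi^{r-1}}$ for all integers $m\ge0$. Consider
\[
 \Phi(x)=\sum_{i=1}^rc_i\,K\bigl(a_iQ(x)\bigr)K\bigl(R_i(x)\bigr)\in\cO[x].
\]
Modulo $\pi^{r-1}$, this polynomial has degree at most $d(r-2)$ and agrees with $f$ on $\{0,\ldots,p-1\}$. It vanishes modulo $\pi^{r-1}$ at more than $d(r-2)$ points, and the differences of these points are units of $\cO$. Hence
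\begin{equation}
 \Phi\in\pi^{r-1}\cO[x].
 \label{eq:Phi}
\end{equation}

Since $Q$ is monic, the polynomials $x^tQ^m$ with $0\le t<d$ and $m\ge0$ form an $\cO$-basis of $\cO[x]$. We compute the coefficients of $\Phi$ with $t=0$ and $t=e$. Below, $O(\pi^j)$ denotes an element of $\pi^j\cO$.

The factor $K(a_iQ)$ is a polynomial in $Q$. For $m\le r-2$, its coefficient at $Q^m$ is
\[
 \frac{\pi^ma_i^m}{m!}+O(\pi^{m+1}).
\]
In the factor $K(R_i)$, the term $\pi^j\binom{R_i}j$ has degree at most $ej$. It can contribute to $Q^m$ only if $dm\le ej$, which forces $j\ge m+1$ unless $j=m=0$. It can contribute to $x^eQ^m$ only if $e+dm\le ej$, which forces $j\ge m+2$ unless $(j,m)=(1,0)$. The coefficients of $K(R_i)$ at $Q^m$ and $x^eQ^m$ are therefore
\[
 \mathbf 1_{\{m=0\}}+O(\pi^{m+1})
 \qquad\text{and}\qquad
 \pi\beta_i\mathbf 1_{\{m=0\}}+O(\pi^{m+2}).
\]
Multiplying out, we find for $m\le r-2$ that the coefficients of $\Phi$ at $Q^m$ and $x^eQ^m$ are
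\[
 \frac{\pi^m}{m!}\sum_ic_ia_i^m+O(\pi^{m+1})
 \qquad\text{and}\qquad
 \frac{\pi^{m+1}}{m!}\sum_ic_i\beta_ia_i^m+O(\pi^{m+2}).
\]
By \eqref{eq:Phi}, the following identities hold in $\kappa$:
\begin{align}
 \sum_{i=1}^r\bar c_i\,a_i^m&=0\qquad(0\le m\le r-2),
 \label{eq:first-moments}\\
 \sum_{i=3}^r\bar c_i\beta_i\,a_i^m&=0\qquad(0\le m\le r-3).
 \label{eq:second-moments}
\end{align}
If one $\bar c_i$ were zero, then \eqref{eq:first-moments} would be an invertible Vandermonde system for the others, and all of them would vanish. Our normalization excludes this, so every $\bar c_i$ is nonzero. The system \eqref{eq:second-moments} is also an invertible Vandermonde system, and it gives $\beta_i=0$ for all $i$. This contradicts the choice of $e$. Hence all the $R_i$ vanish.
\end{proof}

\begin{theorem}[Rigidity of extremal sums]
\label{thm:rigidity}
In the setting of Theorem~\ref{thm:main}, let $r\ge2$ and $d(r-1)<p$. The sum $f$ has exactly $d(r-1)$ zeros if and only if there are
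\begin{enumerate}
\item a polynomial $Q$ of degree $d$ and distinct $a_1,\ldots,a_r\in\F_p$ such that each $P_i-P_1-a_iQ$ is constant, and
\item a set $T\subset\F_p$ of $r-1$ values, each taken by $Q$ at $d$ distinct points of $\F_p$,
\end{enumerate}
for which
\[
 f(x)=\omega^{P_1(x)}g\bigl(Q(x)\bigr),
\]
where $g$ is a nonzero combination of the characters $t\mapsto\omega^{a_it}$ that vanishes on $T$. For given $a_i$ and $T$, such a $g$ exists and is unique up to a scalar.
\end{theorem}

\begin{proof}
Suppose that $|Z(f)|=d(r-1)$. By \eqref{eq:one-variable} and Lemma~\ref{lem:D}(1), the coefficients of $x^d$ in the $P_i$ are distinct. Lemma~\ref{lem:collinear} then gives (1), and hence $f=\omega^{P_1}g(Q)$ for a nonzero combination $g$ of the $r$ characters. By the case $d=1$ of Theorem~\ref{thm:main}, the set $T=Z(g)$ has at most $r-1$ elements. Each has at most $d$ preimages under $Q$, and $Z(f)=Q^{-1}(T)$. The equality $|Z(f)|=d(r-1)$ forces (2).

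Conversely, any $f$ of the stated form vanishes on the $d(r-1)$ points of $Q^{-1}(T)$. By Theorem~\ref{thm:main} it has no other zeros. Finally, the matrix $(\omega^{a_it})_{t\in T,\,1\le i\le r}$ has rank $r-1$ by Corollary~\ref{cor:spark}, so its kernel is a line.
\end{proof}

\section{Classification and enumeration of the smallest dependent sets}
\label{sec:classification}

Let $p$ be odd. For $c,\nu\in\F_p$, define
\[
 \mathcal E_{c,\nu}=\{e_c\}\cup\{\phi_{a,\nu-2ac}:a\in\F_p\}.
\]
This set contains one vector from each standard basis. The vector $\phi_{a,\nu-2ac}$ is proportional to $\omega^{a(x-c)^2+\nu x}$. Hence $\mathcal E_{c,\nu}$ lies in
\[
 U_{c,\nu}=\{f\in\C^p:\omega^{-\nu x}f(x)\text{ is invariant under }x\mapsto2c-x\},
\]
a space of dimension $(p+1)/2$.

\begin{theorem}[Smallest dependent sets of MUB vectors]
\label{thm:circuits}
The $p(p+1)$ vectors of the standard complete set of MUBs have spark $(p+3)/2$. A set of $(p+3)/2$ of them is dependent if and only if it is contained in some $\mathcal E_{c,\nu}$. The number of such sets is
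\[
 p^2\binom{p+1}{(p+3)/2}.
\]
\end{theorem}

\begin{proof}
Any $(p+3)/2$ vectors of $\mathcal E_{c,\nu}$ are dependent, because they lie in $U_{c,\nu}$.

Conversely, let $\mathcal C$ be a dependent set with $|\mathcal C|\le(p+3)/2$, and put $z_j=|\mathcal C\cap\cB_j|$. Then
\[
 \sum_j\Bigl\lfloor\frac{z_j}2\Bigr\rfloor\le\Bigl\lfloor\frac{p+3}4\Bigr\rfloor\le\frac{p-1}2.
\]
If we also had $\sum_j\lceil z_j/2\rceil\le(p+1)/2$, then $\mathcal C$ would be independent by Theorem~\ref{thm:rank}. Hence $\sum_j\lceil z_j/2\rceil\ge(p+3)/2$. It follows that $|\mathcal C|=(p+3)/2$ and that every $z_j$ is at most one. This determines the spark.

Let $\phi_{a_i,b_i}$, for $1\le i\le r$, be the members of $\mathcal C$ outside $\cB_\infty$. The $a_i$ are distinct. If $\mathcal C$ does not meet $\cB_\infty$, then $r=(p+3)/2$, and a nontrivial combination of these vectors has $p>2(r-2)$ zeros. If $\mathcal C$ contains a vector $e_t$, then $r=(p+1)/2$. In that case the $\phi_{a_i,b_i}$ are independent, so $e_t$ is a combination of them, and it has $p-1>2(r-2)$ zeros.

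In both cases Lemma~\ref{lem:collinear} applies with $d=2$. It shows that $b_i=\nu-2a_ic$ for some $c,\nu\in\F_p$. In the second case we also get $e_t\in U_{c,\nu}$, which forces $t=c$. Thus $\mathcal C\subset\mathcal E_{c,\nu}$.

Two different sets $\mathcal E_{c,\nu}$ and $\mathcal E_{c',\nu'}$ have exactly one common vector. It is $e_c$ when $c=c'$, and otherwise it corresponds to the unique solution $a$ of $\nu-2ac=\nu'-2ac'$. Hence $\mathcal C$ determines $(c,\nu)$, and the count follows.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

A sum of $r$ phases of degree $d$ on $\F_p$ has no more zeros than a polynomial of degree $d(r-1)$, and equality occurs only for ordinary Fourier sums composed with a single polynomial, up to a common phase factor. The proof isolates the coefficients of degree $j$ at the scale $\pi^{1/j}$, where they are governed by Hermite interpolation. At the scale $\pi^{1/2}$ the standard MUBs reduce to two interpolation problems, one even and one odd, and these account for all their support uncertainty relations.

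The method has two limits. It needs $D(\cP)<p$, so it does not treat sums with many terms over a fixed small field. It also needs a degree function with $\gr A$ a domain, which excludes the Kloosterman phases $\omega^{ax+b/x}$ on $\F_p^\times$. We do not know whether a nontrivial sum of $r$ such phases always has $O(r)$ zeros.

\end{document}
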